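\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.3cm]{geometry}
\newcommand{\rfnce}{\par\noindent\hangindent 15pt{}}
\newcommand{\head}[1]{\par\vspace{0.8cm}\noindent{\bf #1}\par\nopagebreak\vspace{0.3cm}}
\newcommand{\ep}{\epsilon}
\newcommand{\lm}{\lambda}
\newcommand{\hb}{\hat\beta}
\newcommand{\cR}{{\cal R}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cC}{{\cal C}}
\newcommand{\cU}{{\cal U}}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks

\begin{document}

\title{\large\bf SEMICLASSICAL QUADRATIC GRAVITY BEYOND TWO LOOPS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A quantum scalar field $\Phi$ with a cubic self-interaction is considered on a classical six-dimensional background. The renormalization of its energy-momentum tensor involves five couplings to curvature: $\cR\Phi^2$, and four terms linear in $\Phi$, among them $\cR^2\Phi$, which act as a geometric source in the wave equation. On a general background their renormalization has been known to two loops. We determine all five at three loops, and all except the coupling to the square of the Weyl tensor at four loops. The improved tensor of Callan, Coleman and Jackiw first diverges at three loops. In minimal subtraction, the induced geometric source is proportional to the square of the Weyl tensor through three loops, and an independent $\cR^2\Phi$ term first arises at four.

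\vspace{0.4cm}
\noindent Keywords: Quadratic Gravity - Semiclassical Theory - Renormalization Group
\end{abstract}

\head{1. Introduction}

In semiclassical gravity, a classical metric is driven by the energy-momentum tensor of quantum matter. This tensor must have finite matrix elements, and that requirement dictates how matter couples to curvature. The best known example is the term $\cR\Phi^2$, which produces the improved tensor of Callan et al.\ (1970). Kleidis (2023) carried their reasoning over to gravitational Lagrangians quadratic in the curvature. On dimensional grounds he proposed a further coupling, $\alpha\cR^2\Phi$, which is dimensionless in $n=6$ spacetime dimensions and supplies the Klein-Gordon equation with a {\em geometric source}. A dimensional argument does not tell us whether such a term is really generated, or with what coefficient.

These questions belong to the theory with a $\Phi^3$ interaction, which is renormalizable precisely for $n=6$. Its counterterms on a curved background were studied by Toms (1982) and obtained to two loops by Jack (1986) and Kodaira (1986). Grinstein et al.\ (2015) and Osborn and Stergiou (2015) extended the two-loop results to several fields and position-dependent couplings. A finite energy-momentum tensor in flat space was constructed by Dharanipragada and Sathiapalan (2021). The furthest calculation known to us is that of Giombi et al.\ (2024), on the round sphere. They found that the self-interaction induces no $\cR\Phi^2$ counterterm through two loops and no $\cR^2\Phi$ counterterm through three. The leading terms were thus left undetermined. Moreover, a sphere does not distinguish the quadratic invariants from one another, and its Weyl tensor vanishes.

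In what follows we obtain the complete three-loop renormalization of the couplings of $\Phi$ to an {\em arbitrary} metric, together with the four-loop renormalization of four of the five, including $\cR^2\Phi$. The result is Eqs.\ (\ref{r0})--(\ref{r4}). On conformally flat backgrounds we gain two loop orders from Weyl invariance, following an idea of Brown and Collins (1980) and Hathrell (1982), in the local-coupling form of Jack and Osborn (1990). For its use in six dimensions, mainly in connection with the Euler anomaly and gradient flow, see Anselmi (2000), Stergiou et al.\ (2016) and Reehorst (2026). The Weyl-squared coupling lies outside the reach of that method, and we calculate it directly.

\head{2. Quadratic Interaction}

We work in Euclidean signature and in $n=2\nu=6-2\ep$ dimensions. Let
\begin{equation}
J=\frac{\cR}{2(n-1)},\qquad P_{ik}=\frac{\cR_{ik}-Jg_{ik}}{n-2},\qquad \cD=-\Box+\xi_n\cR=-\Box+(2-\ep)J ,
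\end{equation}
where $\xi_n=(n-2)/[4(n-1)]$. We write $P^2=P_{ik}P^{ik}$, and $W^2$ for the square of the Weyl tensor. The bare action is
\begin{equation}\label{S}
S=\int d^ny\sqrt g\left[\tfrac12\Phi_0(\cD+M_0)\Phi_0+\tfrac16\lm_0\Phi_0^3+h_0\Phi_0\right].
\end{equation}
Terms independent of $\Phi$ are omitted throughout. The renormalized sources $M$ and $h$ may be arbitrary functions, so that a mass is included. The most general dimensionless couplings to curvature correspond to
\begin{equation}\label{Mh}
M=\eta J,\qquad h=\alpha_1J^2+\alpha_2P^2+\alpha_3\,\cD J+\alpha_4W^2 .
\end{equation}
Up to normalization, $\alpha_1$ is the coupling of Kleidis (2023).

All statements below are meant order by order in perturbation theory. We rely on the locality and covariance of counterterms in dimensional regularization, also for position-dependent couplings (Jack and Osborn 1990), and on the short-distance expansion of Feynman graphs (see, e.g., Smirnov 2002).

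Write the bare Lagrangian as $\mu^{-2\ep}({\cal L}+{\cal L}_{ct})$, where ${\cal L}$ is the bracket of Eq.\ (\ref{S}) in renormalized variables. One-particle irreducible graphs depend on the background field only through
\begin{equation}
U=M+\lm\Phi ,
\end{equation}
and hence so does ${\cal L}_{ct}$. As in Osborn and Stergiou (2015), we keep $\cD$ in its $n$-dimensional form. Our minimal subtraction scheme is then defined by pure poles multiplying $U\cD U$, $U^3$, $JU^2$, and $U$ times each of the four invariants in $h$.

Let $\cB$ be the sum over loop orders $L$ of $2L$ times the simple-pole residue of ${\cal L}_{ct}$, and let a dot denote $\mu\,d/d\mu$. The invariance of the bare action reads
\begin{equation}\label{RG}
\dot{\cal L}-2\ep{\cal L}=\cB ,\qquad \dot\Phi=(\ep-\gamma)\Phi,\qquad \dot\lm=\hb=-\ep\lm+\beta .
\end{equation}
For constant $\lm$, it gives
\begin{align}
\lm^2\cB&=-\gamma\,U\cD U+\tfrac16(\gamma_m-2\gamma)U^3+\tfrac12b_0JU^2+b\,U ,\\
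\dot M&=\gamma_mM+b_0J ,\label{Mdot}\\
\dot h&=(\ep+\gamma)h+\lm^{-1}\left[-2\gamma\,\cD M+\tfrac12(\gamma_m-2\gamma)M^2+b_0JM+b\right],\label{hdot}
\end{align}
where $\gamma_m=\beta/\lm-\gamma$ and
\begin{equation}
b=b_1J^2+b_2P^2+b_3\,\cD J+b_4W^2 .
\end{equation}
The functions $\beta$ and $\gamma$ are those of flat space; Gracey (2015) gives them to four loops. In terms of $u=\lm^2/(4\pi)^3$, we need only
\begin{equation}\label{flat}
\frac\beta\lm=-\frac34u-\frac{125}{144}u^2+\dots,\quad \gamma=\frac u{12}+\frac{13}{432}u^2+\dots,\quad \gamma_m=-\frac56u-\frac{97}{108}u^2+\dots
\end{equation}
The renormalization of the couplings (\ref{Mh}) therefore reduces to five functions $b_0,\dots,b_4$ of $u$, in which $u^L$ arises at $L$ loops. We shall show that
\begin{align}
b_0&=-\frac5{864}u^3-\frac{2377}{93312}u^4+O(u^5),\label{r0}\\
(b_1,\;b_2,\;b_3)&=\left(-\frac5{20736},\;\frac5{7776},\;-\frac{97}{46656}\right)u^4+O(u^5),\label{r1}\\
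b_4&=-\frac u{180}\left[1+\frac{47}{144}u+\left(\frac{42065}{48384}-\frac37\zeta(3)\right)u^2\right]+O(u^4).\label{r4}
\end{align}
The terms of order $u^3$ and $u^4$ are the new ones. Since the $b_i$ do not depend on the metric, conformally flat backgrounds determine $b_0,\dots,b_3$, and Ricci-flat backgrounds determine $b_4$.

\head{3. Conformally Flat Backgrounds}

A conformally flat metric can be traded for a position-dependent coupling in flat space. We therefore begin with $\cB$ in flat space, for arbitrary $\lm(y)$ and $U(y)$, to two loops. This step follows the method used by Grinstein et al.\ (2015), and is included so that the input can be checked. In this section a factor $(4\pi)^{-3}$ per loop is suppressed, so that $u=\lm^2$.

The heat-kernel coefficients of $-\Box+U$ between $y$ and $y+z$ are
\begin{gather}
a_1=-\int_0^1ds\,U(y+sz),\qquad a_2=\tfrac12a_1^2-\int_0^1ds\,s(1-s)\,\Box U(y+sz),\nonumber\\
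a_3|_{z=0}=-\tfrac16U^3+\tfrac16U\Box U+\tfrac1{12}(\partial U)^2-\tfrac1{60}\Box^2U .\label{ak}
\end{gather}
At one loop, $\cB=a_3|_{z=0}$. Put $\rho=z^2/4$ and $\mu=1$. Apart from a factor $(4\pi)^\ep\Gamma(1-\ep)$ per loop, which does not affect $\cB$, the propagator is $G_s+G_r$, with
\begin{equation}
G_s=\rho^{\ep-2}\Big[1-\ep+\rho a_1-\frac{\rho^2a_2}\ep+\frac{\rho^3a_3}{\ep(1+\ep)}+\dots\Big],\qquad G_r=\frac{a_2-\rho a_3+\dots}\ep+\text{finite}.
\end{equation}
The pole of $G_s^2$ is $K=(\Box+6a_1)\delta(z)/(6\ep)$. Including the counterterm graph, the two-loop effective action is $-\frac1{12}\iint F\,[(G_s+G_r)^3-3KG_r]$, where $F=\lm(y)\lm(y+z)$. The finite part of $G_r$ cancels from its poles.

The radial measure is $\rho^{2-\ep}d\rho/N$, with $N=(1-\ep)(2-\ep)$. The angular mean of a smooth function is $f+\rho\Box f/\nu+\rho^2\Box^2f/[2\nu(\nu+1)]+\dots$, where $\Box$ acts on $z$ at $z=0$. Accordingly, the $U$-dependent poles due to $G_s^3$, $3G_s^2G_r$ and $-3KG_r$ are those of
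\begin{align*}
&\frac1{2\ep N}\Big[\frac{3(1-\ep)^2}{2\nu(\nu+1)}\Box^2(Fa_1)+\frac{3(1-\ep)}\nu\Box(Fa_1^2)+Fa_1^3\\
&\hspace{2.5cm}-\frac{3(1-\ep)^2}\ep\Big(\frac{\Box(Fa_2)}\nu-\frac{Fa_3}{1+\ep}\Big)-\frac{6(1-\ep)}\ep Fa_1a_2\Big],\\
&\frac3{\ep^2N}\Big[(1-\ep)^2\Big(\frac{\Box(Fa_2)}\nu-Fa_3\Big)+2(1-\ep)Fa_1a_2\Big],\\
&-\frac1{2\ep^2}\big[\Box(Fa_2)-\nu Fa_3+6Fa_1a_2\big],
\end{align*}
respectively. The simple pole of their sum is three times the two-loop part of $\cB$:
\begin{equation}
3\cB^{(2)}=\tfrac1{32}\Box^2(Fa_1)+\tfrac14\Box(Fa_1^2)-\tfrac1{24}\Box(Fa_2)+F\left(\tfrac14a_1^3+\tfrac34a_1a_2-\tfrac78a_3\right).
\end{equation}
Inserting Eq.\ (\ref{ak}) and integrating by parts, we find
\begin{align}
\cB={}&-\Big(\frac1{12}+\frac{13\lm^2}{432}\Big)(\partial U)^2-\Big(\frac16+\frac{23\lm^2}{144}\Big)U^3+\frac{U^2}{432}\left[19\lm\Box\lm-14(\partial\lm)^2\right]\nonumber\\
&+\frac U{864}\left[9(\Box\lm)^2+14(\partial_i\partial_k\lm)^2+38\,\partial\lm\cdot\partial\Box\lm+6\lm\Box^2\lm\right].\label{Bflat}
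\end{align}
The first two terms reproduce Eq.\ (\ref{flat}). Recall that $\gamma$ now depends on position. The $\Phi^2$ terms of Eq.\ (\ref{RG}) then give
\begin{equation}\label{Mflat}
\dot M=\gamma_mM+d_1\Box\lm+d_2(\partial\lm)^2,\qquad d_1=\frac{\lm^3}{36}+\dots,\qquad d_2=-\frac16-\frac{11}{36}\lm^2+\dots
\end{equation}

Instead of $h$, it is convenient to use
\begin{equation}
\cH=h-\cD(M/\lm)-M^2/(2\lm).
\end{equation}
The shift $\Phi\to\Phi-M/\lm$ takes the sources $(M,h)$ to $(0,\cH)$, counterterms included, and leaves the bare quantity $\cH_0$ unchanged. Hence the flow of $\cH$ closes on itself and can be evaluated at $M=0$. In curved space with constant $\lm$, and in flat space with variable $\lm$, it reads, respectively,
\begin{align}
\dot\cH&=(\ep+\gamma)\cH+(b-b_0\cD J)/\lm ,\label{Hc}\\
\dot\cH&=(\ep+\gamma)\cH+K_1(\Box\lm)^2+K_2(\partial_i\partial_k\lm)^2+K_3\,\partial\lm\cdot\partial\Box\lm+K_4\Box^2\lm+\dots\label{Hf}
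\end{align}
The omitted terms contain at least three differentiated factors of $\lm$. The inhomogeneous part of Eq.\ (\ref{Hf}) is $\lm$ times the coefficient of $U$ in Eq.\ (\ref{Bflat}), plus $\Box(\dot M/\lm)$. To two loops,
\begin{equation}\label{K}
K_1=\frac{19\lm}{288},\quad K_2=-\frac1{3\lm}-\frac{257\lm}{432},\quad K_3=-\frac1{3\lm}-\frac{197\lm}{432},\quad K_4=\frac{5\lm^2}{144}.
\end{equation}

Now let $g_{ik}=e^{2\sigma}\delta_{ik}$, with $\lm$ constant. The action (\ref{S}) equals the flat one with field $e^{(2-\ep)\sigma}\Phi_0$ and sources $e^{\ep\sigma}\lm_0$, $e^{2\sigma}M_0$, $e^{(4-\ep)\sigma}\cH_0$. Let a bar denote a running quantity of the curved theory, evaluated at the scale $\mu e^{-\sigma(y)}$. The renormalized sources of the flat theory are then
\begin{equation}
\bar\lm,\qquad e^{2\sigma}\bar M+\tau,\qquad e^{4\sigma}\bar\cH+t ,
\end{equation}
where $\tau$ and $t$ account for the inhomogeneous counterterms of the two theories. They are built from $\bar\lm$ and derivatives of $\sigma$, and vanish at $\bar\lm=0$.

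Both $\tau$ and $t$ are {\em regular at} $\ep=0$. Indeed, the barred quantities are regular, since they solve regular flow equations. Suppose that $\tau$ and $t$ are regular below $L$ loops. The $L$-loop effective action of the flat theory is then finite, apart from the $L$-loop part of $\int(\frac12\tau\Phi^2+t\Phi)$. But it equals the finite effective action of the curved theory, so this part is regular too.

We now compare the two flows, using $\partial_i\bar\lm=-\hb\,\partial_i\sigma$. We drop the bar on $\lm$, and a prime denotes $d/d\lm$. Let $j=-e^{2\sigma}J=\Box\sigma+(2-\ep)(\partial\sigma)^2$ and $\tau=\tau_1j+\tau_2(\partial\sigma)^2$. Eqs.\ (\ref{Mdot}) and (\ref{Mflat}) require
\begin{equation}
\hb\tau_1'-\gamma_m\tau_1-b_0=-\hb d_1,\qquad \hb\tau_2'-\gamma_m\tau_2=\hb\left[(2+\beta'-2\ep)d_1+\hb d_2\right].
\end{equation}
At each order in $\lm$, these equations give $\ep$ times the next coefficient of $\tau_i$ in terms of lower ones. By regularity and induction, $\tau_1$ is independent of $\ep$ and $\tau_2$ is linear in it. Setting $\hb=0$ shows that $\tau_2=\hb v_0$, with $v_0$ independent of $\ep$. Separating powers of $\ep$, we obtain, to all orders,
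\begin{gather}
\tau_1'=-d_1,\qquad b_0=-\gamma_m\tau_1,\label{c1}\\
(\lm v_0)'=2d_1+\lm d_2,\qquad (2+\beta')d_1=(\beta v_0)'-\gamma_mv_0-\beta d_2 .\label{c2}
\end{gather}
Each line gains one loop order. Eqs.\ (\ref{Mflat}), (\ref{c2}) and (\ref{c1}) yield, in turn,
\begin{equation}
v_0=-\frac\lm{12}-\frac{\lm^3}{16},\qquad d_1=\frac{\lm^3}{36}+\frac{359\lm^5}{2592},\qquad \tau_1=-\frac{\lm^4}{144}-\frac{359\lm^6}{15552},
\end{equation}
and $b_0=-\gamma_m\tau_1$ is Eq.\ (\ref{r0}).

For $t$, it suffices to work to second order in $\sigma$. Put $s_1=(\Box\sigma)^2$, $s_2=(\partial_i\partial_k\sigma)^2$ and $s_3=\partial\sigma\cdot\partial\Box\sigma$. To this order, $e^{4\sigma}J^2=s_1$, $e^{4\sigma}P^2=s_2$, and
\begin{align*}
e^{4\sigma}\cD J&=e^{\ep\sigma}\Box(e^{-\ep\sigma}j)=\Box^2\sigma-\ep s_1+2(2-\ep)s_2+4(1-\ep)s_3,\\
\Box^2\lm&=-\hb\,\Box^2\sigma+\hb\hb'(s_1+2s_2+4s_3).
\end{align*}
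Expand $t$ in $s_1,s_2,s_3$ and $e^{4\sigma}\cD J$. By Eqs.\ (\ref{Hc}) and (\ref{Hf}), each coefficient obeys
\begin{equation}
\hb t'-(\ep+\gamma)t+\tilde b/\lm=\hb(f_0-\ep f_1),
\end{equation}
with the following entries:
\begin{equation*}
\begin{array}{c|c|c|c}
&\tilde b&f_0&f_1\\\hline
s_1&b_1&K_4\beta'+K_1\beta&2K_4+\lm K_1\\
s_2&b_2&2K_4(2+\beta')+K_2\beta&4K_4+\lm K_2\\
s_3&0&4K_4(1+\beta')+K_3\beta&8K_4+\lm K_3\\
e^{4\sigma}\cD J&b_3-b_0&-K_4&0
\end{array}
\end{equation*}
As before, $t$ is at most linear in $\ep$. Writing $t=\omega/\lm+\hb v$, with $\omega(0)=0$, we obtain, again to all orders,
\begin{equation}\label{c3}
\lm v'+2v=f_1,\qquad \omega'=\lm\left[f_0-(\beta v)'+\gamma v\right],\qquad \tilde b=(\beta/\lm+\gamma)\,\omega .
\end{equation}
The structure $s_3$ is not a curvature invariant, so $\tilde b$ and $\omega$ vanish for it. Here $v=-\frac16-\frac{77}{1728}\lm^2$, and the condition $\omega'=0$ fixes $K_4$ to three loops:
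\begin{equation}\label{K4}
K_4=\frac5{144}\lm^2+\frac{6017}{41472}\lm^4+\dots
\end{equation}
The other three rows now give
\begin{align}
s_1:&\quad v=\tfrac{13}{384}\lm^2, &\omega&=\tfrac5{13824}\lm^6,\nonumber\\
s_2:&\quad v=-\tfrac16-\tfrac{197}{1728}\lm^2, &\omega&=-\tfrac5{5184}\lm^6,\nonumber\\
e^{4\sigma}\cD J:&\quad v=0, &\omega&=-\tfrac5{576}\lm^4-\tfrac{6017}{248832}\lm^6 .
\end{align}
Multiplication by $\beta/\lm+\gamma=-\frac23u-\frac{181}{216}u^2+\dots$ establishes Eq.\ (\ref{r1}).

\head{4. Ricci-Flat Backgrounds}

Let $\cR_{ik}=0$ and $U=0$, with $h$ chosen so that $\av\Phi=0$. We put $w=W^2/180$ and $x=\nu-2=1-\ep$, and now $4\rho$ is the squared geodesic distance. Averaged over directions, and to fourth order in derivatives of the metric, the heat kernel and the volume element in normal coordinates are (DeWitt 1965)
\begin{equation}\label{heat}
e^{t\Box}=\frac{e^{-\rho/t}}{(4\pi t)^\nu}\left[1+w\Big(t^2+\frac{2t\rho}\nu+\frac{3\rho^2}{\nu(\nu+1)}\Big)\right],\qquad \sqrt g=1-\frac{6w\rho^2}{\nu(\nu+1)} .
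\end{equation}
To this order, a scalar two-point kernel has no term linear in the Riemann tensor. Its direction-dependent quadratic terms therefore drop out of traces, and it may be treated as a function $f$ of $p^2=-\Box$. By Eq.\ (\ref{heat}), its diagonal value is
\begin{equation}\label{diag}
\int\frac{d^np}{(2\pi)^n}\,f(p^2)\left[1+x(x+1)\frac w{p^4}\right].
\end{equation}

Consider the diagonal value of ${\cal G}e^{t\Box}$, where ${\cal G}$ is the full bare propagator. For $t>0$ it becomes finite on division by the field renormalization constant $Z$. The scalars of dimension four in its short-distance expansion are $w$ and $\av{\Phi_0^2}$, since $\av{\Box\Phi}=0$. To normalize them, introduce the one-loop integral
\begin{equation}
G(a,a')=\frac{\Gamma(\nu-a)\Gamma(\nu-a')\Gamma(a+a'-\nu)}{\Gamma(a)\Gamma(a')\Gamma(2\nu-a-a')},\qquad G\equiv G(1,1)=-\frac{S_\ep}{6\ep}.
\end{equation}
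We absorb $S_\ep=1+O(\ep)$ in each loop, which leaves the renormalization group functions unchanged. Thus $u_0=S_\ep\lm_0^2/(4\pi)^\nu$ and $\av{\Phi_0^2}=S_\ep\theta/(4\pi)^\nu$, while $G$ counts as $-1/(6\ep)$.

At large $p$, the part of order $p^{-6}$ of ${\cal G}$, multiplied by the bracket in Eq.\ (\ref{diag}), has the form
\begin{equation}
p^{-6}\sum_ku_0^k\,p^{-2k\ep}\left(\cC_k\,w+\cC'_k\,\theta\,p^{2\ep}\right).
\end{equation}
Upon integration against $e^{-tp^2}$, a power $p^{-6-2(k-1)\ep}$ produces $\Gamma(-k\ep)t^{k\ep}/\Gamma(\nu)$. The factor $\Gamma(1-k\ep)t^{k\ep}$ may be replaced by one, because this amounts to applying $1/\Gamma(1-t\partial_t)$ at $t=1$, which preserves finiteness. Adding $\theta$ itself, we see that $Z^{-1}(X\theta-Yw)$ is finite, where
\begin{gather}
X=1-\ell\sum_{k\ge1}\frac{u_0^k\,\cC_k'}{k\ep},\qquad Y=\ell\sum_{k\ge0}\frac{u_0^k\,\cC_k}{(k+1)\ep},\nonumber\\
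\ell=\frac1{S_\ep\Gamma(\nu)}=\frac{(3-2\ep)(1-2\ep)}{3x(x+1)}+O(\ep^3).\label{XY}
\end{gather}
Let $Z_m$ be the renormalization constant of $M$. Then $X/(ZZ_m)$ is the coefficient of the renormalized operator $\Phi^2$, and is finite. It follows that the divergence of $Z_m\theta$ is $\Lambda w$, with
\begin{equation}\label{Lam}
\Lambda=\text{pole part of }Z_mY/X .
\end{equation}
The derivative of the loop graphs with respect to $U$ is $\frac12Z_m\av{\Phi_0^2}$, so the counterterm is $-\frac12\Lambda wU/(4\pi)^3$. In terms of the simple-pole residue $\Lambda_1$,
\begin{equation}\label{b4}
b_4=-\frac u{180}\,\frac{d(u\Lambda_1)}{du}.
\end{equation}

We need ${\cal G}$ to order $u_0^2$. The self-energy consists of the one-loop bubble, the bubble nested within a bubble, and the overlapping (kite) graph, each with symmetry factor $\frac12$. The coefficients $\cC'_k$ are flat-space integrals, obtained by opening one line at zero momentum. We have $\cC_1'=1$. The kite, the nested graph and the iterated bubble give, in this order,
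\begin{equation}
\cC_2'=\left[\tfrac12G(2,2)+2G(1,2)\right]+\left[\tfrac12G+G(1,3)\right]+G=\left[(2x+1)(2x-3)+\tfrac32\right]G .
\end{equation}

As regards $\cC_k$, Eq.\ (\ref{heat}) shows that the kernel of $p^{-2a}$ is its flat value times $1+w\rho^2\chi(\nu-a)$, where
\begin{equation}
\chi(s)=\frac3{\nu(\nu+1)}+\frac2{\nu(s-1)}+\frac1{(s-1)(s-2)} .
\end{equation}
The pointwise product of the kernels of $p^{-2a}$ and $p^{-2a'}$ is therefore the kernel of $G(a,a')p^{-2c}(1+\kappa w/p^4)$. Here $c=a+a'-\nu$ and
\begin{equation}\label{kap}
\kappa=c(c+1)(\nu-c-1)(\nu-c-2)\left[\chi(\nu-a)+\chi(\nu-a')-\chi(\nu-c)\right].
\end{equation}
For $a=a'=1$,
\begin{equation}
\tilde\kappa\equiv\kappa+x(x+1)=\frac{4x(x+1)(2x+1)(4x+3)}{(x+2)(x+3)} .
\end{equation}
All two-loop integrals will be expressed through
\begin{equation}
I_1=(2x+1)G^2,\qquad I_2=3x(3x-1)(3x+1)\,G\,G(1,1-x).
\end{equation}
The nested graph requires Eq.\ (\ref{kap}) with $(a,a')=(1,2-x)$. The curvature correction of its inner bubble adds a multiple of $G\,G(1,4-x)=I_2/[(x-1)(x-2)(x-3)]$. In this way we obtain $\cC_0=x(x+1)$, $\cC_1=\frac12G\tilde\kappa$ and
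\begin{equation}\label{C2}
\cC_2=\frac{G^2}4\left[2\tilde\kappa-x(x+1)\right]+\frac{(x+1)(57x^3-101x^2+192x-36)}{2(x-1)(x^2-4)(x^2-9)}\,I_2+\frac12\av Q .
\end{equation}
The last term is the contribution of the kite, to which we now turn.

\head{5. The Tetrahedron}

Closing the kite with $e^{t_0\Box}$ produces a tetrahedron. Call its vertices $A,B,C,D$ and its lines $0=AB$, $1=AC$, $2=AD$, $3=BC$, $4=BD$, $5=CD$. Give each line a proper time $t_e=1/c_e$. We expand in normal coordinates about $A$; a general formalism of this kind is described by Carneiro and von Gersdorff (2024).

The flat integrand is a Gaussian in the positions of $B,C,D$. Their covariance is $2C_{kl}$, where $C_{kl}$ is the inverse of the $3\times3$ Laplacian matrix with conductances $c_e$. Let $\Delta$ be the determinant of the latter, $\cU=\Delta\prod_et_e$, and $r_e=\partial\ln\Delta/\partial c_e$. The Gaussian means of $\rho_e$ and $\rho_e^2$ are $\nu r_e$ and $\nu(\nu+1)r_e^2$. The integral over positions is proportional to $\cU^{-\nu}(1+wQ)$, which defines $Q$, and the bracket in Eq.\ (\ref{C2}) stands for
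\begin{equation}
\av f=\frac{\Gamma(\nu)}{\Gamma(3\nu-7)}\int dt_1\cdots dt_5\;\cU^{-\nu}f\,\Big|_{t_0=1}.
\end{equation}

Besides Eq.\ (\ref{heat}), we need the distance between two points $y,z$ away from the origin:
\begin{equation}
4\rho=(y-z)^2-\tfrac13\cR_{ijkl}y^iz^jy^kz^l-\tfrac1{45}\left(v_y^2+v_z^2-4v_y\cdot v_z\right),
\end{equation}
where $v_y^i=\cR^i{}_{jkl}y^jy^kz^l$ and $v_z^i=\cR^i{}_{jkl}z^jy^kz^l$. These are the only available structures, and the spherical law of cosines fixes their coefficients. Terms with derivatives of the Riemann tensor average to zero, because the complete contractions of $\nabla\nabla\cR_{ijkl}$ vanish when $\cR_{ik}=0$.

For sides $e,f$ of the triangle $BCD$, let $m_{ef}$ be the corresponding $2\times2$ minor of $C_{kl}$. By Wick's theorem and $\cR_{ijkl}\cR^{ikjl}=\frac12W^2$, the product of two factors $\cR_{ijkl}y^iz^jy^kz^l$ has mean $48W^2m_{ef}^2$, while $v_k\cdot v_l$ has mean $12W^2m_{ee}C_{kl}$. Hence
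\begin{align}
Q={}&\sum_e(t_e^2+2t_er_e+3r_e^2)-6\sum_kC_{kk}^2\nonumber\\
&+12\sum_{e=kl}c_em_{ee}(C_{kk}+C_{ll}-4C_{kl})+30\sum_{e,f}c_ec_fm_{ef}^2 ,\label{Q1}
\end{align}
the last two sums running over the sides of $BCD$.

To simplify this, assign to the pairs of opposite lines the quantities $q_0=c_0c_5/\Delta$, $q_1=c_1c_4/\Delta$, $q_2=c_2c_3/\Delta$. Let $q$ be their sum, and $q_{(e)}$ the one containing the line $e$. For each vertex $k$, let $\Delta\Omega_k$ be the sum of the pairwise products of the conductances in the opposite face, and let $\Omega$ be the sum of the four $\Omega_k$. Inversion of the Laplacian gives $r_{kl}=\Omega_k+\Omega_l+q-q_{(kl)}$ for every line. For $\{k,l,i\}=\{B,C,D\}$, $e=kl$ and $z_i=c_{ik}c_{il}/\Delta$, it also gives
\begin{gather*}
C_{kl}=\Omega_A+q_{(e)},\qquad c_em_{ee}=C_{kl}-z_i,\qquad \sum c_ec_fm_{ef}^2=(q+2\Omega_A)^2-2\sum z_iC_{ii},\\
C_{ii}=r_{Ai},\qquad \sum z_i=\Omega_A,\qquad \sum z_i\left(\Omega_i-2q_{(Ai)}\right)=q_0q_1+q_0q_2+q_1q_2 .
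\end{gather*}
Eq.\ (\ref{Q1}) then becomes
\begin{equation}\label{Q2}
Q=\sum_e(t_e^2+2t_er_e)+3(\Omega+2q)^2+6q^2-12(q_0^2+q_1^2+q_2^2).
\end{equation}
The choice of origin has disappeared, as it must. Since $r_0+r_5=\Omega+2q-2q_0$, and likewise for the other two pairs, we may also write
\begin{align}
Q={}&\sum_e(t_e^2+2t_er_e)+30q_0^2+6q_0(4r_0+4r_5-r_1-r_2-r_3-r_4)\nonumber\\
&+3(r_0+r_5)^2-\tfrac32(r_1+r_4-r_2-r_3)^2 .\label{Q3}
\end{align}

We next eliminate the $r_e$. In terms of conductances, the measure is $\Delta^{-\nu}\prod c_e^{k_e}dc_e$, with $k_e=x$ for $e\ne0$ and, by homogeneity, $k_0=2-2x$. For the integrands at hand, partial integration gives
\begin{equation}\label{ibp1}
(\nu+j)\av{r_ef\Delta^{-j}}=\av{(k_et_ef+\partial f/\partial c_e)\Delta^{-j}} .
\end{equation}
Put $T_{ef}=\av{t_et_f}$. An insertion of $\rho_e\rho_f$ in the graph then has the value $E_{ef}=k_e(k_f-\delta_{ef})T_{ef}$, and
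\begin{equation}\label{rr}
\nu(\nu+1)\av{r_er_f}=E_{ef}+\nu\av{\Delta^{-1}\partial^2\Delta/\partial c_e\partial c_f}.
\end{equation}
Each $c_e/\Delta$ is a $2\times2$ minor of the covariance. The corresponding minor of the Gram matrix of the positions is quadratic in the $\rho$'s, and its mean is $\nu(\nu-\frac12)c_e/\Delta$. For $D_e=2\nu(2\nu-1)\av{c_e/\Delta}$, the symmetries of the kite thus give
\begin{gather*}
D_0=4E_{35}-2E_{05}-E_{55}-2E_{13}+2E_{14},\qquad D_5=4E_{03}-2E_{05}-E_{00}-2E_{34}+2E_{14},\\
D_1=\dots=D_4=E_{13}+E_{34}-E_{14}-E_{33}+E_{05}.
\end{gather*}
Apply Eqs.\ (\ref{ibp1}) and (\ref{rr}) to Eq.\ (\ref{Q3}), using also $q_0t_1=c_4/\Delta+\frac12t_1(r_1+r_4-r_0-r_5)$. The outcome is
\begin{align}
\nu(\nu+1)\av Q={}&(x+3)\left[3x(T_{55}+4T_{33})+(4-3x)T_{00}\right]+30\nu(\nu+1)\av{q_0^2}\nonumber\\
&+\frac6{2x+3}\left[(3-2x)(2D_5+D_1)+2(x+1)D_0\right]+3(E_{00}+E_{55})\nonumber\\
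&+6(E_{05}+E_{13}+E_{34})+12(E_{03}+E_{35})-18(E_{33}+E_{14}).\label{Q4}
\end{align}

Ten integrals remain, and they follow from the triangle rule (Chetyrkin and Tkachov 1981). In proper times, with $\partial_e=\partial/\partial t_e$, this rule expresses the fact that
\[
V=t_3(\partial_3-\partial_1)+t_4(\partial_4-\partial_2)+(2t_5+t_3+t_4)\partial_5
\]
has divergence $4$ and satisfies $V\cU=2\cU$. For a polynomial $f$, therefore,
\begin{equation}\label{tri}
\av{\cU^{-j}(2x+2j-V)f}=\av{\cU^{-j}(t_3+t_4)f}_5-\av{\cU^{-j}t_3f}_1-\av{\cU^{-j}t_4f}_2 ,
\end{equation}
where a subscript $e$ restricts the integral to the face $t_e=0$. The right-hand side consists of products of one-loop integrals in $n+2j$ dimensions. Let $[x]_k=x(x-1)\cdots(x-k+1)$. For $j=0$ and monomials of degree three, they are
\begin{align*}
\av{t_0^mt_1^it_2^{i'}t_3^kt_4^l}_5&=[3x+m-2]_m\,g_{ii'}\,g_{kl}\,G^2,\qquad g_{kl}=(-1)^{k+l}\frac{[x]_{k+l}[2x+1]_{k+l}}{[x]_k[x]_l},\\
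\av{t_0^mt_5^it_2^{i'}t_3^kt_4^l}_1&=(-1)^k\,l!\,g_{ii'}\frac{[2x-s]_k}{[x]_k[x-1]_s}\,I_2,\qquad s=i+i'+l .
\end{align*}
The face $t_2=0$ follows by symmetry. Taking $f=t_et_f$ in the order listed, each application of Eq.\ (\ref{tri}) contains one new unknown, and we find
\begin{equation*}
\renewcommand{\arraystretch}{1.7}
\begin{array}{c|c|c}
&\text{coefficient of }I_1&\text{coefficient of }I_2\\\hline
T_{00}&-3(3x-1)&\frac2x\\
T_{03}&2(3x-1)&-\frac{2x-1}{x(x-1)}\\
T_{05}&\frac{2(3x-1)}{x-1}&-\frac{2(2x-1)(x+1)}{x(x-1)^2}\\
T_{33}&-2(2x-1)&\frac{2(2x^2-x+1)}{x(x-1)(x-2)}\\
T_{34}&-\frac{2(2x-1)(x-2)}{x-1}&-\frac{2(2x-1)}{x(x-1)^2}\\
T_{13}&-4x&-\frac4{(x-1)(x-2)}\\
T_{14}&-\frac{2(2x^2-2x+1)}{x-1}&\frac{2(2x-1)}{(x-1)^2}\\
T_{35}&-\frac{2(2x-1)}{x-1}&\frac{2(2x^3-3x^2-2x+2)}{x(x-1)^2(x-2)}\\
T_{55}&-\frac{4(2x-1)}{(x-1)(x-2)}&\frac{4(2x^4-x^3-3x^2-x+2)}{x(x-1)^2(x-2)^2}
\end{array}
\end{equation*}

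The tenth integrand is $q_0^2=(t_1t_2t_3t_4)^2/\cU^2$. The monomials $f_{ik}=t_1^it_3^{4-i}t_2^kt_4^{4-k}$ obey $Vf_{ik}=(8-i-k)f_{ik}-if_{i-1,k}-kf_{i,k-1}$. Let $R_{ik}$ be the right-hand side of Eq.\ (\ref{tri}) for $f=f_{ik}$ and $j=2$. Solving this triangular system,
\[
\av{q_0^2}=\sum_{i,k=0}^2\binom2i\binom2k\frac{(-1)^{i+k}(4-i-k)!}{[2x]_{5-i-k}}\,R_{ik},
\]
that is,
\begin{align}
\nu(\nu+1)\av{q_0^2}={}&-\left[(x-2)(x^2-4x+7)+\frac{2(x-3)(x-4)(6x^3-5x^2-13x+16)}{(x-1)(x-2)(2x+3)(2x+5)}\right]I_1\nonumber\\
&+\frac{8(x+1)(x+2)(2x-1)(2x-3)}{x(x-1)^2(x-2)^2(2x+3)(2x+5)}\,I_2 .
\end{align}
Eq.\ (\ref{Q4}) now yields the curvature correction of the kite in any dimension:
\begin{equation}\label{Q5}
\av Q=\frac1{(x+2)(x+3)(2x+3)(2x+5)}\left[\frac{N_1I_1}{(x-1)(x-2)}+\frac{N_2I_2}{x(x-1)^2(x-2)^2}\right],
\end{equation}
\begin{align*}
N_1&=-252x^7-804x^6+531x^5+5685x^4-4023x^3-3981x^2+864x+540,\\
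N_2&=456x^8+1016x^7-1450x^6-2062x^5+1214x^4-2986x^3-580x^2+2232x+720 .
\end{align*}

It remains to expand about six dimensions, where
\[
I_2=-\frac{\ep(1-\ep)(1-2\ep)}{1-3\ep}\left[1-6\zeta(3)\ep^3+O(\ep^4)\right]I_1 .
\]
In units of $x(x+1)G^2$, the three terms of Eq.\ (\ref{C2}) are
\[
\tfrac{13}4-\tfrac{55}{24}\ep-\tfrac{85}{288}\ep^2,\qquad 7-\tfrac{679}{48}\ep+\tfrac{18641}{576}\ep^2,\qquad -\tfrac{39}2+\tfrac{63}4\ep-\left(\tfrac{4049}{336}+\tfrac{108}7\zeta(3)\right)\ep^2 .
\]
To the accuracy required, Eq.\ (\ref{XY}) gives
\begin{align}
\frac YX=\frac{(3-2\ep)(1-2\ep)}{3\ep}\Big[1&+u_0\Big(\frac5{24\ep}-\frac{113}{288}-\frac{1499}{3456}\ep\Big)\nonumber\\
&+u_0^2\Big(\frac{35}{432\ep^2}-\frac{199}{864\ep}-\frac{22973}{72576}-\frac{\zeta(3)}7\Big)\Big].
\end{align}
By Eq.\ (\ref{flat}), $u_0=u-\frac{3u^2}{4\ep}+\dots$ and $Z_m=1-\frac{5u}{12\ep}+\left(\frac{35}{144\ep^2}-\frac{97}{432\ep}\right)u^2+\dots$. Eq.\ (\ref{Lam}) therefore reads
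\begin{equation}\label{Lam2}
\Lambda=\frac1\ep+u\Big(-\frac5{24\ep^2}+\frac{47}{288\ep}\Big)+u^2\Big[\frac{35}{432\ep^3}-\frac{1105}{5184\ep^2}+\frac1\ep\Big(\frac{42065}{145152}-\frac{\zeta(3)}7\Big)\Big].
\end{equation}
In view of Eq.\ (\ref{b4}), this establishes Eq.\ (\ref{r4}).

\head{6. Consistency Checks}

The relations of Section 3 are overdetermined. The leading terms of $d_1$ and $K_4$ were calculated directly in Eqs.\ (\ref{Mflat}) and (\ref{K}). They were then recovered from one-loop data in Eqs.\ (\ref{c2}) and (\ref{K4}).

The four-loop coefficients admit an external test. At the fixed point $\ep=\beta/\lm$, the stationary solution of Eqs.\ (\ref{Mdot}) and (\ref{hdot}) is, up to $O(u^4)$,
\begin{equation}\label{fp}
\eta=-\frac{u^2}{144}-\frac{359u^3}{15552},\quad \lm\alpha_1=-\frac{5u^3}{13824},\quad \lm\alpha_2=\frac{5u^3}{5184},\quad \lm\alpha_3=\frac{u^2}{576}+\frac{91u^3}{82944}.
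\end{equation}
On the unit sphere, $J=\nu$, $P^2=\nu/2$ and $\cD J=\nu^2(\nu-1)$. With $\ep=-\frac34u+\dots$, we predict
\begin{equation}\label{hs}
\lm h=\frac{u^2}{32}+\frac{313}{6912}u^3+\dots
\end{equation}
Conformal invariance requires $\av\Phi=0$, so the tadpole graphs must cancel this value.

These graphs are evaluated, with their finite parts, in Eq.\ (2.15) of Giombi et al.\ (2024), whose $\ep$ is twice ours. For $4\pi e^{\gamma_E}\mu^2=1$, and with $(4\pi)^{-3}$ per loop suppressed, their two-loop graph is $-\lm_0^3(\frac1{32}+\frac{3}{64}\ep)$. Their three irreducible three-loop graphs add up to $-\lm_0^5(\frac7{192\ep}+\frac{473}{3456})$. The renormalized one-loop graph with an insertion of $M$ is $-\lm M/12$. Using $Z^{1/2}\lm_0^3=\lm^3(1-\frac{7u}{6\ep})$, the total, multiplied by $\lm$, is
\begin{equation}
-\frac{u^2}{32}+\Big(\frac9{256}-\frac{71}{864}+\frac1{576}\Big)u^3=-\frac{u^2}{32}-\frac{313}{6912}u^3 .
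\end{equation}
This cancels Eq.\ (\ref{hs}) exactly. Each of the four-loop coefficients in Eqs.\ (\ref{r0}) and (\ref{r1}) enters the test.

As regards $b_4$, the residues $\Lambda_k$ of $\ep^{-k}$ must satisfy the pole equations
\begin{equation}
2\,\frac{d(u\Lambda_{k+1})}{du}=\Big(\gamma_m+\frac{2u\beta}\lm\frac d{du}\Big)\Lambda_k ,
\end{equation}
and the three higher poles in Eq.\ (\ref{Lam2}) do so. Eq.\ (\ref{Q5}) can also be tested away from $n=6$. For $n=5$, the coefficient of $w$ in the kite is $\av Q-x(x+1)T_{00}/[3x(3x-1)]$, and it has the pole $-16\pi/[7(2\nu-5)]$. This must be the infrared divergence that arises when either internal vertex recedes to infinity, namely
\[
\frac{2\,\Gamma(\nu-1)^3}{(2\nu-5)\Gamma(\nu)}\Big[3\chi(\nu-1)-\frac6{\nu(\nu+1)}\Big].
\]
The two residues agree.

\head{7. Summary and Conclusions}

Eqs.\ (\ref{Mdot}), (\ref{hdot}) and (\ref{r0})--(\ref{r4}) determine the couplings of a six-dimensional scalar field to an arbitrary classical metric through three loops. They determine all but $W^2\Phi$ through four. Since the effective action is finite for every metric, its metric variation defines a renormalizable energy-momentum tensor. For a massless field in flat space, this tensor is
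\begin{equation}
\Theta_{ik}=T_{ik}-(\partial_i\partial_k-\delta_{ik}\Box)\left[\Big(\xi_n+\frac{\eta_0}{2(n-1)}\Big)\Phi_0^2-\frac{\alpha_{3,0}}{n-1}\Box\Phi_0\right],
\end{equation}
where $T_{ik}$ is the canonical one. For $\eta=\alpha_3=0$, the bare coupling $\eta_0$ begins with $-5u^3/(5184\ep)$, while $\alpha_{3,0}$ begins at four loops. The tensor of Callan et al.\ (1970) is therefore finite through two loops, and fails to be finite at three.

The status of the geometric source proposed by Kleidis (2023) can now be stated precisely. For the free field considered there, it is permitted but not required, because the inhomogeneous terms of Eq.\ (\ref{hdot}) vanish with $\lm$. For $\lm\ne0$ a source is required, and $\cR^2$ alone does not suffice. Starting from conformal coupling, the induced source is proportional to $W^2$ through three loops. The remaining invariants enter together at four loops, $\cR^2$ through $b_1=-5u^4/20736$.

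We also note that such couplings do not remove higher derivatives from the gravitational field equations, contrary to the conclusion of that paper. The variation of $\cR^2\Phi$ contains $\nabla_i\nabla_k(\cR\Phi)$. The higher derivatives cancel for the Gauss-Bonnet combination $W^2+48(J^2-P^2)$, but Eq.\ (\ref{hdot}) does not preserve the condition $\alpha_2+48\alpha_4=0$.

Like all higher-order renormalization group coefficients, ours refer to a definite scheme, that of Section 2. We have not calculated the four-loop term of $b_4$, nor the purely gravitational counterterms, which affect only the part of $\Theta_{ik}$ proportional to the identity.

\head{References}

\rfnce Anselmi D., 2000, Nucl. Phys. {\bf B 567}, 331 (hep-th/9905005).
\rfnce Brown L. S. and Collins J. C., 1980, Ann. Phys. {\bf 130}, 215.
\rfnce Callan C. G., Coleman S., and Jackiw R., 1970, Ann. Phys. {\bf 59}, 42.
\rfnce Carneiro I. and von Gersdorff G., 2024, {\em The Heat Kernel in Riemann Normal Coordinates and Multiloop Feynman Graphs in Curved Spacetime}, arXiv:2408.04005.
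\rfnce Chetyrkin K. G. and Tkachov F. V., 1981, Nucl. Phys. {\bf B 192}, 159.
\rfnce DeWitt B. S., 1965, {\em Dynamical Theory of Groups and Fields}, Gordon and Breach, New York.
\rfnce Dharanipragada P. and Sathiapalan B., 2021, {\em A Finite Energy-Momentum Tensor for the $\phi^3$ Theory in 6 Dimensions}, arXiv:2106.09566.
\rfnce Giombi S., Himwich E., Katsevich A., Klebanov I., and Sun Z., 2024, {\em Sphere Free Energy of Scalar Field Theories with Cubic Interactions}, arXiv:2412.14086.
\rfnce Gracey J. A., 2015, Phys. Rev. {\bf D 92}, 025012.
\rfnce Grinstein B., Stergiou A., Stone D., and Zhong M., 2015, Phys. Rev. {\bf D 92}, 045013.
\rfnce Hathrell S. J., 1982, Ann. Phys. {\bf 139}, 136.
\rfnce Jack I., 1986, Nucl. Phys. {\bf B 274}, 139.
\rfnce Jack I. and Osborn H., 1990, Nucl. Phys. {\bf B 343}, 647.
\rfnce Kleidis K., 2023, {\em Semiclassical Quadratic Gravity Revisited}, arXiv preprint, June 2023.
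\rfnce Kodaira J., 1986, Phys. Rev. {\bf D 33}, 2882.
\rfnce Osborn H. and Stergiou A., 2015, {\em Structures on the Conformal Manifold in Six Dimensional Theories}, arXiv:1501.01308.
\rfnce Reehorst M., 2026, {\em Gradient Formula from the Sphere for Perturbative RG Flows near Critical Dimensions}, arXiv:2611.31050.
\rfnce Smirnov V. A., 2002, {\em Applied Asymptotic Expansions in Momenta and Masses}, Springer, Berlin.
\rfnce Stergiou A., Stone D., and Vitale L. G., 2016, {\em Constraints on Perturbative RG Flows in Six Dimensions}, arXiv:1604.01782.
\rfnce Toms D. J., 1982, Phys. Rev. {\bf D 26}, 2713.

\end{document}
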